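# A short proof that every genus g ≥ 161 is realized by an Anosov surface in ℝ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donnay and Visscher proved, with computer assistance, that some closed surface of genus 17,288,843,803 embedded in $\mathbb R^3$ has Anosov geodesic flow. We give a short proof, checkable by hand, that such a surface exists in every genus $g\ge161$.

## 1. Introduction

A closed surface in $\mathbb R^3$ has points of positive curvature. Nevertheless, answering a question of Herman, Donnay and Pugh [2, 3] showed that its geodesic flow can be Anosov if the genus is large enough. Donnay and Visscher [4] gave a second existence proof. Neither argument bounds the genus. Kourganoff [8] obtained every genus $g\ge 11$ for surfaces in $S^3$, and noted that no example of genus below one million was known in $\mathbb R^3$.

To our knowledge, the only explicit result in $\mathbb R^3$ is the recent theorem of Donnay and Visscher [5, Theorem A]: there is an example of genus 17,288,843,803. Their proof bends a periodic surface around a large torus. It then uses computer-assisted estimates to control the resulting changes in curvature, geodesics and Riccati solutions.

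**Theorem.** *For every integer $g\ge161$ there is a closed connected $C^\infty$ surface of genus $g$, embedded in $\mathbb R^3$, whose geodesic flow is Anosov.*

The case $g=17{,}288{,}843{,}803$ is Theorem A of [5]. The case $g=161$ lowers the bound $1.73\times10^{10}$ on the minimal genus [5, Theorem B] to $161$. We do not claim that $161$ is optimal.

As in [2, 4, 5], the surface consists of two sheets joined by negatively curved tubes. The idea that such a surface resembles a dispersing billiard when the sheets are close goes back to Arnold [1] and was developed by Kourganoff [7, 8]. Two new ingredients make the proof short.

1. **The sheets are rounded copies of a convex polytope, and the tubes are attached inside its flat faces.** No tube has to be bent, so its curvature is given by an exact formula. The gap between the sheets can then tend to zero while the genus stays fixed. (For round spheres joined by rotationally symmetric tubes, this limit creates conjugate points [8].)
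2. **Near a vertex, three linear functions are convex along every geodesic.** In one of the two time directions, two of them are therefore nondecreasing. This replaces the finite-horizon and geodesic-control estimates of [5].

Two parameters, $\varepsilon$ and $\eta$, are simply taken small enough. Neither affects the genus. The only result we use from dynamics is Eberlein's criterion, stated next.

## 2. A criterion

Geodesics have unit speed. We write $K$ for the Gaussian curvature and also for its restriction to a geodesic.

**Eberlein's criterion** [6, Theorem 3.2]. *Suppose that a closed Riemannian surface has no conjugate points, and that along every geodesic the only solution of $J''+KJ=0$ bounded on $\mathbb R$ is $J=0$. Then its geodesic flow is Anosov.*

**Lemma 1.** *Let $M$ be a closed Riemannian surface, let $\Gamma\subset\{K\le0\}$ be closed, and let $0<\lambda<1$. Assume:*

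*(i) $K$ does not vanish identically along any geodesic $\gamma:\mathbb R\to M$.*

*(ii) Let $\gamma$ be a geodesic with $K(\gamma(0))>0$. Then, possibly after reversing time, $\gamma$ reaches $\Gamma$ at a first time $t_1>0$, and for $I=[0,t_1]$ every Lipschitz function $f$ satisfies*
$$\int_I Kf^2\le\lambda\int_I f'^2. \tag{1}$$

*Then the geodesic flow of $M$ is Anosov.*

*Proof.* Fix a geodesic $\gamma$ and a compactly supported Lipschitz function $f$. Let $(a,b)$ be a component of $\mathbb R\setminus\gamma^{-1}(\Gamma)$, with infinite endpoints allowed. Take the largest $a'\in[a,b]$ such that (1) holds on $(a,a')$, and then the smallest $b'\in[a',b]$ such that (1) holds on $(b',b)$. By (ii), $K\le0$ on $(a',b')$. So (1) holds on $(a,b)$. Summing over the components and using $K\le0$ on $\Gamma$, we get (1) with $I=\mathbb R$.

Now let $J''+KJ=0$. If $J(a)=J(b)=0$ with $a<b$, take $f=J\mathbf 1_{[a,b]}$. Then $\int f'^2=\int Kf^2\le\lambda\int f'^2$, so $J=0$. Thus there are no conjugate points.

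If $J$ is bounded, take $f=\chi J$ with $\chi(t)=\max(0,1-|t|/L)$. Integration by parts gives
$$(1-\lambda)\int f'^2\le\int(f'^2-Kf^2)=\int\chi'^2J^2\le\frac{2\sup J^2}{L}.$$
Letting $L\to\infty$ shows that $J$ is constant. Hence $KJ\equiv0$, and $J=0$ by (i). Eberlein's criterion applies. ∎

The second half of this proof is a version of a characterization of Anosov surfaces due to Paternain, Salo and Uhlmann [9].

## 3. The polytope

Suppose exactly three edges of a convex polytope meet at a vertex $v$. We use the following notation.

- $e_1,e_2,e_3$ are the unit vectors along the edges leaving $v$.
- $F_i$ is the face at $v$ that does not contain the edge $e_i$. Its outward unit normal is $n_i$, and its angle at $v$ is $\pi-A_i$.
- $T_v$ is the set of outward unit normals of supporting planes at $v$. It is the spherical triangle with vertices $n_i$ and angles $A_i$.
- $d_i=\frac43\tan(A_i/2)$. A circle of radius $\frac43$ inscribed in the angle of $F_i$ at $v$ touches the two sides at distance $d_i$ from $v$.

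Thus $\langle n_i,e_j\rangle=0$ and $\langle e_j,e_k\rangle=-\cos A_i$ for distinct $i,j,k$.

**Lemma 2.** *There is a convex polytope $P$ with $162$ faces and three edges at each vertex, such that at each vertex $v$:*

*(a) $T_v$ has spherical diameter less than $0.331$;*

*(b) $-0.29<\langle n_j,e_j\rangle\le\langle m,e_j\rangle\le0$ for all $m\in T_v$ and all $j$;*

*(c) $d_i<1$ and $d_i\cos A_i>0.293$ for all $i$.*

*Proof.* Take a regular icosahedron of inradius $1$ centred at the origin. Its edge length is $\sqrt3(3-\sqrt5)$, and its circumradius is $\sqrt{1+(3-\sqrt5)^2}<1.26$. Divide each face into $16$ equilateral triangles. These small triangles have sides less than $0.331$ and altitudes less than $0.29$. Their vertices form a set $Q$ of $12+30\cdot3+20\cdot3=162$ points.

Following the usual paraboloid construction of Delaunay triangulations, put
$$P=\{x:\ \langle x,q\rangle\le1+\varepsilon|q|^2\text{ for all }q\in Q\}$$
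with $\varepsilon>0$ small. Let $\Delta$ be a small triangle, with outward unit normal $N$, circumcentre $o$ and circumradius $R$. Set $v=N+\varepsilon\big(2o+(R^2-|o|^2)N\big)$. If $q\in Q$ lies in the same icosahedral face as $\Delta$, then $\langle N,q\rangle=1$ and
$$1+\varepsilon|q|^2-\langle v,q\rangle=\varepsilon\big(|q-o|^2-R^2\big).$$
This is zero at the three vertices of $\Delta$ and positive otherwise. For every other $q\in Q$, the left side tends to $1-\langle N,q\rangle>0$ as $\varepsilon\to0$.

So $v$ is a vertex of $P$ lying on exactly three faces, and $T_v$ is the radial projection of $\Delta$ to the unit sphere. These projections cover the sphere, so $P$ is bounded and has no other vertices. It has one face for each $q\in Q$.

(a) Radial projection does not increase lengths outside the unit ball.

(b) Write $m=\sum c_in_i$ with $c_i\ge0$. By (a), the $n_i$ have positive inner products with each other, so $c_j\le1$. Also $\langle m,e_j\rangle=c_j\langle n_j,e_j\rangle$, and $-\langle n_j,e_j\rangle$ is the distance from $n_j$ to the plane $e_j^\perp$. The corresponding vertex $q=|q|n_j$ of $\Delta$ has $|q|\ge1$, and $e_j^\perp$ contains the opposite side of $\Delta$. So this distance is at most the altitude of $\Delta$.

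(c) A linear map of the plane whose singular values have ratio $k\ge1$ changes the tangent of half an angle by a factor between $1/k$ and $k$. This is Wielandt's inequality. To check it, use
$$\tan\tfrac12\angle(a,b)=\frac{|a\wedge b|}{|a||b|+\langle a,b\rangle}.$$
The map $\operatorname{diag}(1,k)$ multiplies the numerator by $k$ and, by Cauchy–Schwarz, does not decrease the denominator. This gives the upper bound, and applying it to the inverse map gives the lower bound.

For the differential of radial projection at a point $q$ of $\Delta$, we have $k=|q|<1.26$. Since $\tan30^\circ=1/\sqrt3$, the number $\xi=\tan(A_i/2)$ lies in $[0.45,0.73]$. Hence $d_i<1$. The concave function $\xi-\xi^3-0.22(1+\xi^2)$ is positive at both ends of this interval, so
$$d_i\cos A_i=\frac43\cdot\frac{\xi-\xi^3}{1+\xi^2}>\frac43\cdot0.22>0.293.\qquad∎$$

By (c), $\cos A_i>0.29$. For $y\in F_j$, the vector $y-v$ is a nonnegative combination of the two vectors $e_i$ with $i\ne j$. Therefore
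$$\langle y-v,e_j\rangle\le-0.29\,|y-v|\qquad\text{for }y\in F_j. \tag{2}$$

Lemma 2 is unaffected by dilating $P$. Dilate it so that any two disjoint cells (vertices, closed edges or closed faces) are more than $100$ apart.

## 4. The surface

Fix $g\ge161$.

### Holes

In each face $F$, round off every corner by an inscribed circular arc of radius $\frac43$. This gives a convex region bounded by *corner arcs* and by *straight segments* of $\partial F$.

Shave a sliver off this region along each straight segment, changing it only within distance $0.001$ of the segment. We do this so as to obtain a closed convex domain $D_F\subset\operatorname{int}F$ whose boundary is smooth and has positive curvature. For example, cut along a very flat circular arc and smooth the two new corners from inside. Since $d_i<1$, every point of $F\setminus\operatorname{int}D_F$ is within distance $1$ of $\partial F$.

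In one face $F$, also choose $g-161$ tiny disjoint closed round discs in $\operatorname{int}F\setminus D_F$, near the midpoint of an edge. These discs and the domains $D_F$ are the *holes*. There are $g+1$ of them.

### Sheets

Let $u(x)=\operatorname{dist}(x,P)$, and let $p(x)$ be the point of $P$ nearest to $x$. Outside $P$ we have
$$x=p(x)+u(x)\,m(x),\qquad m=\nabla u,\quad |m|=1.$$
The function $u$ is convex, and $u\nabla u=x-p(x)$ is $1$-Lipschitz. So $0\le D^2u\le1/u$ almost everywhere outside $P$.

Let $u_\eta$ be the convolution of $u$ with a smooth nonnegative radial bump of mass $1$ supported in the ball of radius $\eta$. The two *sheets* are
$$\Sigma^\pm=\{u_\eta=1\pm\eta\}.$$
From now on $P$ and the holes are fixed and $\eta$ is small. The symbol $o(1)$ denotes a quantity tending to $0$ with $\eta$, uniformly in all points and geodesics considered.

**(S1)** *The sheets are disjoint smooth closed convex surfaces. On them $u=1+o(1)$, and the principal curvatures lie in $[0,1+o(1)]$.*

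Indeed, $u_\eta$ is smooth and convex with $|u_\eta-u|\le\eta$. On the sheets, $|\nabla u_\eta|=1+o(1)$ and $0\le D^2u_\eta\le1+o(1)$.

**(S2)** *Over a neighbourhood of a hole in a face $F$ with outward normal $n$, the sheet $\Sigma^\pm$ coincides with $F+(1\pm\eta)n$.*

There $u$ is affine, so $u_\eta=u$.

**(S3)** *On the sheets, $K=0$ except within distance $o(1)$ of the triangles $v+T_v$.*

If $u(x)=1$ and $x$ lies in none of these triangles, then $p(x)$ is not a vertex. So near $x$ the function $u$ is constant in some fixed direction. The same holds for $u_\eta$ when $\eta$ is small, and its level sets are then cylinders near $x$. The claim follows by compactness.

**(S4)** *If $\gamma$ is a geodesic of a sheet and $0\le\ell\le\frac32$, then $|\gamma(\ell)-\gamma(0)|\ge2\sin(\ell/2)-o(1)$.*

By (S1), $|\gamma''|\le1+o(1)$. Hence $\langle\gamma'(t),\gamma'(\ell/2)\rangle\ge\cos(t-\ell/2)-o(1)$. Integrate over $[0,\ell]$.

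**(S5)** *While a geodesic $\gamma$ of a sheet is within distance $50$ of a vertex $v$, the three functions $x_j(t)=\langle\gamma(t)-v,e_j\rangle$ are convex.*

At points within $\eta$ of $\gamma(t)$, the nearest point of $P$ lies only on faces through $v$, so $\nabla u\in T_v$. By Lemma 2(b), $\langle\nabla u_\eta,e_j\rangle\le0$ at $\gamma(t)$. Since the sheet is convex, $\gamma''$ is a nonpositive multiple of $\nabla u_\eta$. Thus $x_j''\ge0$.

Among the three numbers $x_j'(0)$, either two are nonnegative or two are nonpositive. After renumbering and possibly reversing time, (S5) therefore gives the key fact:
$$x_2'(t)\ge0\ \text{ and }\ x_3'(t)\ge0\quad\text{for }t\ge0,\text{ as long as }\gamma\text{ stays within }50\text{ of }v. \tag{3}$$

### Tubes

Fix a smooth odd function $\phi$ with $\phi'>0$ on $(-1,1)$ and $\phi=\pi/2$ on $[1,\infty)$. Put $\delta=\eta/\int_0^1\cos\phi$, and define a unit-speed U-shaped curve $(r(s),z(s))$ by
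$$r'=\sin\phi(s/\delta),\qquad z'=\cos\phi(s/\delta),\qquad r(\delta)=0,\qquad z(0)=0.$$
For $|s|<\delta$ we have $-\delta<r<0$, $r''>0$ and $z'>0$. For $\pm s\ge\delta$ we have $r=|s|-\delta$ and $z=\pm\eta$.

Let $D$ be a hole in a face with outward normal $n$. Parametrize $\partial D$ by arclength as $c(\sigma)$, with curvature $\kappa(\sigma)>0$ and outward normal $\nu(\sigma)$ in the face. Remove the two discs $D+(1\pm\eta)n$ from the sheets, and insert the *tube*
$$(s,\sigma)\mapsto c(\sigma)+r(s)\nu(\sigma)+(1+z(s))\,n,\qquad |s|\le\delta.$$
For $|s|$ slightly larger than $\delta$, the same formula parametrizes the sheets, by (S2). So the join is $C^\infty$. For small $\eta$ the tube is embedded. Its interior lies over $D$ and strictly between the sheets, so it meets neither a sheet nor another tube.

The metric on the tube is $ds^2+G^2d\sigma^2$, where $G=1+\kappa r\in[1-o(1),1]$. Hence
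$$K=-\frac{G_{ss}}G\le-\kappa r''<0\qquad\text{for }|s|<\delta. \tag{4}$$

Doing this at every hole gives a smooth closed connected embedded surface $M$. It consists of two spheres joined by $g+1$ tubes, so it has genus $g$. Let $\Gamma$ be the union of the waists $\{s=0\}$.

## 5. Proof of the Theorem

We verify the hypotheses of Lemma 1, with $\lambda=44/45$, for small $\eta$.

### Hypothesis (i)

Suppose $K\equiv0$ along a geodesic $\gamma:\mathbb R\to M$. By (4), $\gamma$ never enters the interior of a tube. So it is a geodesic of one sheet, and $p(\gamma)$ avoids the interiors of the holes. Consequently $\gamma$ stays within distance $\sqrt2+o(1)<2$ of the edges of $P$.

Consider the points of the sheet within $2$ of the edges and at least $5$ from the vertices. They form disjoint cylindrical strips, one along each edge. Each strip unrolls isometrically onto a bounded plane region, so it contains no complete geodesic. We may therefore assume that $\gamma(0)$ is within $5$ of a vertex $v$. Take $v$ as the origin and arrange (3).

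For $t\ge0$, as long as $|\gamma|\le50$, the point $\gamma(t)$ is within $2$ of a point $y$ on an edge through $v$. Each such edge lies in $F_j$ for $j=2$ or $j=3$. By (3) and (2),
$$-5\le x_j(t)\le2-0.29|y|.$$
Hence $|y|<25$ and $|\gamma(t)|<27$. So $\gamma$ remains in the ball of radius $27$ for all $t\ge0$.

By (S5), the functions $x_1,x_2,x_3$ are then convex and bounded on $[0,\infty)$, so their derivatives tend to $0$. Since $e_1,e_2,e_3$ form a basis, this contradicts $|\gamma'|=1$.

### Hypothesis (ii)

Suppose $K(\gamma(0))>0$. By (4) and (S3), $\gamma(0)$ lies on a sheet, within $o(1)$ of some $v+T_v$. Take $v$ as the origin and arrange (3). Let $\tau$ be the first positive time at which $\gamma$ reaches a tube, or $\frac32$ if it has not done so by then.

**Step 1: $\gamma$ reaches a tube at a corner arc, and $\tau<\frac32$.**

For $0\le t\le\tau$, write $p(t)=p(\gamma(t))\in F_1\cup F_2\cup F_3$ and $m(t)=m(\gamma(t))\in T_v$. Then $\gamma=p+m+o(1)$ and $p(0)=o(1)$. For $j=2,3$, (3) gives $x_j(t)\ge x_j(0)$. By Lemma 2(b),
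$$\langle p(t)+m(t),e_j\rangle\ge\langle n_j,e_j\rangle-o(1),\qquad\text{and hence}\qquad\langle p(t),e_j\rangle>-0.29. \tag{5}$$

Suppose $p(t)\in F_j$ with $j=2$ or $3$. Then $|p(t)|<1$ by (2) and (5). If moreover $p(t)\in\operatorname{int}F_j$, then $m(t)=n_j$, and (2) and the first inequality of (5) give $p(t)=o(1)$. So $p(t)$ meets no hole in $F_2$ or $F_3$.

In $F_1$, consider the two straight segments adjoining the corner arc at $v$. On one of them $\langle\cdot,e_2\rangle\le-d_1\cos A_1<-0.293$, and on the other the same holds with $e_3$. By (5), $p(t)$ stays more than $0.003$ away from both. Thus $p(t)$ can enter $F_1$ only in the corner region between $v$ and the arc. Within $F_1$, it cannot leave that region without meeting the unshaved part of the arc, which belongs to $\partial D_{F_1}$. The corner region lies within $d_1<1$ of $v$.

In all cases $|p(t)|<1$. By Lemma 2(a),
$$|\gamma(\tau)-\gamma(0)|\le|p(\tau)|+|m(\tau)-m(0)|+o(1)\le1.331+o(1).$$
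Since $2\sin\frac34>1.35$, (S4) forces $\tau<\frac32$. So $\gamma$ reaches a tube at time $\tau$. The point $p(\tau)$ lies on the corner arc of $F_1$, at least $0.002$ from the shaved parts.

**Step 2: the positive curvature is small.**

If $0\le t\le\tau$ and $K(\gamma(t))>0$, then both $\gamma(0)$ and $\gamma(t)$ are within $o(1)$ of $T_v$. By (S4) and Lemma 2(a), $2\sin(t/2)\le2\sin(0.331/2)+o(1)$, so $t\le0.331+o(1)$. Together with (S1), this gives
$$K\ge0\ \text{ on }[0,\tau],\qquad\int_0^\tau K\,dt\le\frac13. \tag{6}$$

**Step 3: the negative curvature is large.**

The vectors parallel to $F_1$ having nonnegative inner product with both $e_2$ and $e_3$ form a sector of angle $A_1$. This sector contains $\gamma'(\tau)$, by (3). It also contains the inward normal $-\nu$ at every point of the corner arc.

The metric of the tube is symmetric under $s\mapsto-s$, so we may assume that $\gamma$ enters at $s=\delta$. Then
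$$\dot s(\tau)=\langle\gamma'(\tau),\nu\rangle\le-\cos A_1<-0.29.$$
The geodesic equation $\ddot s=GG_s\dot\sigma^2$ gives $|\ddot s|\le\kappa/G$, which is bounded independently of $\eta$. Since $\delta=o(1)$, the geodesic reaches the waist at a first time $t_1=\tau+o(1)<\frac85$. During this short time it stays in the part of the tube where $\kappa=\frac34$. By (4) and $|\dot s|\le1$,
$$K\le0\ \text{ on }[\tau,t_1],\qquad-\int_\tau^{t_1}K\,dt\ge\frac34\int_0^\delta r''\,ds=\frac34. \tag{7}$$

**Step 4: inequality (1).**

Let $f$ be Lipschitz on $I=[0,t_1]$, and put $\mu=\min_{[\tau,t_1]}|f|$. By Cauchy–Schwarz,
$$\max_If^2\le\Big(\mu+\int_I|f'|\Big)^2\le\Big(\frac43+\frac85\Big)\Big(\frac34\mu^2+\int_If'^2\Big).$$
Since $\frac13\big(\frac43+\frac85\big)=\frac{44}{45}$, estimates (6) and (7) give
$$\int_IKf^2\le\frac{44}{45}\Big(\frac34\mu^2+\int_If'^2\Big)-\frac34\mu^2\le\frac{44}{45}\int_If'^2.$$

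This proves (ii). By Lemma 1, the geodesic flow of $M$ is Anosov. ∎
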